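# Optimal hypotheses and survival thresholds for the fractional Neumann logistic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Lebesgue classes of weights $m$ guarantee existence, and which guarantee existence and uniqueness, of positive solutions of $(-\Delta_{\mathcal N})^s u=\lambda u(m-u)$. The result covers every dimension, every $s\in(0,1]$ and all endpoints. In high dimensions the sharp conditions are $m^+\in L^2$ and $m^+\in L^3$, respectively. For $N\ge2$ we also show that, up to uniform approximation, one known monotonicity property is the only restriction on how the survival threshold depends on $s$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain. Let $0=\mu_0<\mu_1\le\cdots$ be its Neumann eigenvalues, with orthonormal eigenfunctions $e_j$. These are bounded and continuous in $\Omega$. For $0<s\le1$ put
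$$L=(-\Delta_{\mathcal N})^s,\qquad \mathcal E(\phi)=\mathcal E_s(\phi)=\sum_j\mu_j^s\Big(\int\phi e_j\Big)^2,\qquad q=\frac N{2s}.$$
The domain of $\mathcal E$ is $H^s=H^s(\Omega)$. For $u,f\in L^1$, the equation $Lu=f$ means that $\mu_j^s\int ue_j=\int fe_j$ for all $j$.

Given $m\in L^1$, with mean $\bar m$, and $\lambda>0$, we study
$$Lu=\lambda u(m-u).\tag{P}$$
A *positive solution* is a function $0\le u\in L^1$, $u\not\equiv0$, such that $u(m-u)\in L^1$ and (P) holds. Neither boundedness nor finite energy is assumed. The *survival threshold* is
$$\lambda_*=\lambda_*(s,m)=\inf\Big\{\frac{\mathcal E(\phi)}{\int m\phi^2}:\ \phi\in H^s\cap L^\infty,\ \int m\phi^2>0\Big\}.$$
It is finite exactly when $m^+\not\equiv0$.

### Previous results

Montefusco, Pellacci and Verzini [MPV, Theorem 1.2] treat $s=1/2$, a $C^{2,\alpha}$ domain and a Lipschitz weight. They prove that (P) has a unique positive solution for $\lambda>\lambda_*$, and that it tends to $\max(\bar m,0)$ as $\lambda\downarrow\lambda_*$. They ask how the thresholds for $s=1/2$ and $s=1$ compare. The strongest later results I know are the following.

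* Pellacci and Verzini [PV] treat all $s\in(0,1]$, Lipschitz domains and bounded weights. For $\bar m<0$ they show that $\mu_1^{-s}\lambda_*(s,m)$ increases with $s$. For habitats that are not too fragmented, or not too hostile on average, they show that $s\mapsto d^s\lambda_*(s,m)$ has no interior minimum for any motility $d>0$. They give numerical evidence that interior minima can occur otherwise.
* Dipierro, Proietti Lippi and Valdinoci [DPV] construct energy solutions for a different family of Neumann operators, which includes the Laplacian. They assume $m\in L^3\cap L^p$ with $p>\max(1,q)$.
* Klimsiak [K], following work of Arendt and Daners [AD], proves a Brezis–Oswald principle for operators with compact positivity-improving resolvent. For (P), it gives existence when $m^+\in L^2$, under a lower bound on the nonlinearity that holds if $m^-$ is bounded. It gives uniqueness, and necessity of the spectral condition, when $m$ is bounded.

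### Results

For $1\le p<\infty$ let $\mathcal M_p=\{m\in L^1:\ 0\not\equiv m^+\in L^p\}$. Consider the conditions
$$\text{(E)}\qquad p>q,\quad\text{or}\quad p=q>1,\quad\text{or}\quad p\ge2;$$
$$\text{(U)}\qquad p>q,\quad\text{or}\quad p=q>2,\quad\text{or}\quad p\ge3.$$

**Theorem 1.** Let $N\ge1$, $0<s\le1$ and $1\le p<\infty$.

**(a)** If (E) holds, $m\in\mathcal M_p$ and $\lambda>\lambda_*$, then (P) has a smallest positive solution $u_\lambda$.

**(b)** If (U) holds and $m\in\mathcal M_p$, then (P) has a positive solution if and only if $\lambda>\lambda_*$. This solution is unique and lies in $H^s\cap L^3$. The map $\lambda\mapsto u_\lambda$ is continuous into $L^2$, and $u_\lambda\to\max(\bar m,0)$ in $L^2$ as $\lambda\downarrow\lambda_*$.

**(c)** If (E) fails, there is $m\in L^p$ with $m\ge1$ such that (P) has no positive solution for any $\lambda>0$. The solutions for the truncated weights $m\wedge n$ tend to $+\infty$ almost everywhere.

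**(d)** If (U) fails and $q>1$, then for each $\lambda>0$ there is $m\in L^p$ with $m\ge1$ such that (P) has at least two positive solutions.

The only case in which (U) fails and $q\le1$ is $p=q=1$, and there (c) applies. Hence **the existence and uniqueness theorem holds for all weights in $\mathcal M_p$ if and only if (U) holds.** For the half-Laplacian of [MPV] the exact ranges are:

| | $N=1$ | $N=2$ | $N\ge3$ |
|---|---|---|---|
| existence | $p>1$ | $p\ge2$ | $p\ge2$ |
| existence and uniqueness | $p>1$ | $p>2$ | $p\ge3$ |

Section 3 also shows that $\lambda_*=0$ if $\bar m\ge0$. If $\bar m<0$ and either $p>q$ or $p=q>1$, then $\lambda_*>0$. Thus Theorem 1 contains [MPV, Theorem 1.2].

The second theorem describes the threshold. It is a converse to the monotonicity result of [PV].

**Theorem 2.** Let $N\ge2$, let $F:[0,1]\to(0,\infty)$ be continuous and nondecreasing, and let $\varepsilon>0$. There is $m\in C^\infty(\overline\Omega)$ with $\bar m<0<\max m$ such that
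$$\sup_{0<s\le1}\big|\mu_1^{-s}\lambda_*(s,m)-F(s)\big|\le\varepsilon .$$

In particular, the ratios $\lambda_*(\frac12,m)/\lambda_*(1,m)$ asked about in [MPV] form a dense subset of $(0,\mu_1^{-1/2}]$.

**Corollary 3.** Let $N\ge2$ and $0<d<1/\mu_1$. For every nonempty open interval $I\subset(0,1)$ there is a smooth weight for which $d^s\lambda_*(s,m)$ attains its infimum over $(0,1]$, and does so only in $I$. There are also smooth weights for which this function has arbitrarily many interior local minima.

The restriction on $d$ is sharp, since the function is increasing when $d\ge1/\mu_1$ [PV].

**What is new.** Part (a) is essentially known, from [K] and the direct method; its construction is needed later. Uniqueness among finite-energy solutions is the classical argument of [BO]. To my knowledge, the following are new: part (b) for unbounded weights in the class of all $L^1$ solutions, the matching counterexamples (c) and (d), Theorem 2, and Corollary 3.

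## 2. Preliminaries

### Standard facts

On a bounded Lipschitz domain the Neumann heat kernel satisfies [GS]
$$c\,t^{-N/2}e^{-C|x-y|^2/t}\le h_t(x,y)\le C\,t^{-N/2}e^{-c|x-y|^2/t}\qquad(0<t\le1),$$
and $h_t\asymp1$ for $t\ge1$. We use three consequences.

**The semigroup.** By subordination, $P_t=e^{-tL}$ has a bounded symmetric kernel $p_t\ge0$, satisfies $P_t1=1$, and is strongly continuous on $L^1$. In particular, an $L^1$ function is determined by its coefficients $\int ue_j$. So $Lu=f$ implies $u-P_tu=\int_0^tP_\tau f\,d\tau$. Therefore, for every $\zeta\in L^\infty$,
$$\int f\zeta=\lim_{t\to0}\mathcal E^t(u,\zeta),\qquad \mathcal E^t(u,\zeta):=\frac1{2t}\iint p_t(x,y)\,(u(x)-u(y))(\zeta(x)-\zeta(y)).\tag{1}$$
For $w\in L^2$ we have $\mathcal E^t(w,w)\uparrow\mathcal E(w)\in[0,\infty]$ as $t\downarrow0$. If $u,\zeta\in H^s$, the limit in (1) is $\mathcal E(u,\zeta)$.

**The form.** For $s=1$, $\mathcal E(w)=\int|\nabla w|^2$. For $s<1$,
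$$\mathcal E(w)=\frac12\iint(w(x)-w(y))^2J(x,y),\qquad J=\frac{s}{\Gamma(1-s)}\int_0^\infty \frac{h_t\,dt}{t^{1+s}}\asymp|x-y|^{-N-2s}.\tag{2}$$

**The resolvent.** Put $G_\omega=\omega(\omega+L)^{-1}$ for $\omega>0$, and $G=G_1$. Then $LG_\omega\rho=\omega(\rho-G_\omega\rho)$ for $\rho\in L^1$, and $Lu=f$ is equivalent to $u=G(u+f)$.

The function $(\omega+\xi^s)^{-1}$ is the Laplace transform of $t^{s-1}E_{s,s}(-\omega t^s)$, where $E_{s,s}$ is the Mittag-Leffler function. This density is positive, integrable, and comparable to $t^{s-1}$ on $(0,1]$. Integrating it against $h_t$ gives
$$G_\omega(x,y)\asymp\begin{cases}|x-y|^{2s-N},&q>1,\\ 1+\log^+(1/|x-y|),&q=1,\\ 1,&q<1,\end{cases}\tag{3}$$
with constants depending on $\omega$. By Young's inequality, $G:L^a\to L^b$ is bounded if $0\le\frac1a-\frac1b<\frac1q$. By the Hardy–Littlewood–Sobolev inequality, it is also bounded if $\frac1a-\frac1b=\frac1q$ and $1<a<b<\infty$.

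### Positivity and comparison

The next two proofs adapt the test functions of Brezis–Ponce [BP] and Brezis–Oswald [BO] to formula (1).

**Lemma 4.** Let $0\le u\in L^1$, $u\not\equiv0$, and $Lu=Vu$ with $V,Vu\in L^1$. Then $u>0$ a.e., and
$$\int V\phi^2\le\mathcal E(\phi)\qquad\text{for all }\phi\in H^s\cap L^\infty.$$

*Proof.* Take $\zeta=-1/(u+\varepsilon)$ in (1), and use $(a-b)^2/(ab)\ge(\log a-\log b)^2$. The function $w_\varepsilon=\log(1+u/\varepsilon)\in L^2$ then satisfies
$$\frac{\mu_1^s}{2|\Omega|}\iint(w_\varepsilon(x)-w_\varepsilon(y))^2\le\mathcal E(w_\varepsilon)\le\|V\|_1 .$$
If $\{u=0\}$ had positive measure, the left side would diverge as $\varepsilon\to0$. So $u>0$ a.e.

Next take $\zeta=\phi^2/(u+\varepsilon)$. Picone's inequality $(a-b)(\alpha^2/a-\beta^2/b)\le(\alpha-\beta)^2$ gives $\int V\phi^2u/(u+\varepsilon)\le\mathcal E(\phi)$. Let $\varepsilon\to0$. ∎

The lemma applies to every positive solution of (P), with $V=\lambda(m-u)$.

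**Lemma 5.** Let $m\in L^1$ and let $u$ be a positive solution of (P). If $0\le w\in L^\infty$, $Lw\in L^1$ and $Lw\le\lambda w(m-w)$, then $w\le u$.

*Proof.* Put $U=u+\varepsilon$, $W=w+\varepsilon$, $z=W/U$ and $\Phi(z)=(z-1/z)^+$. The function $\zeta=(W^2-U^2)^+=UW\Phi(z)$ is bounded. With primes denoting values at $y$,
$$(W-W')\Big(\frac\zeta W-\frac{\zeta'}{W'}\Big)-(U-U')\Big(\frac\zeta U-\frac{\zeta'}{U'}\Big)=UU'(z-z')(\Phi(z)-\Phi(z'))\ge0 .$$
Hence (1) gives
$$\int\Big[\frac wW(m-w)-\frac uU(m-u)\Big]\zeta\ge0 .$$
The integrand vanishes outside $\{u<w\}$. On that set $0<u<w\le\|w\|_\infty$, so the integrand is dominated by $C(1+|m|)$. Letting $\varepsilon\to0$ gives $\int(u-w)(w^2-u^2)^+\ge0$. Thus $w\le u$. ∎

## 3. Existence

Write (S) for the condition "$p>q$ or $p=q>1$". Under (S), Sobolev's inequality gives $H^s\subset L^{2p'}$, where $p'$ is the conjugate exponent. Writing $m^+\le K+(m-K)^+$ with $K$ large, we get, for every $\eta>0$,
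$$\int m^+\phi^2\le\eta\,\mathcal E(\phi)+C_\eta\int\phi^2\qquad(\phi\in H^s).\tag{4}$$

**The sign of $\lambda_*$.** If $\bar m>0$, the test function $1$ gives $\lambda_*=0$. If $\bar m=0$, choose $j$ with $\int me_j\ne0$. The test functions $1+te_j$, with $t\to0$ of the appropriate sign, give $\lambda_*=0$.

Suppose that (S) holds and $\lambda_*=0$. Take a minimizing sequence with $\|\phi_n\|_2=1$. By (4), $\mathcal E(\phi_n)\to0$, so a subsequence converges in $H^s$ and a.e. to a nonzero constant. Using (4) for $m^+$ and Fatou's lemma for $m^-$, we obtain $\bar m\ge0$.

**Lemma 6.** Assume (S) or $p\ge3$. Let $m\in\mathcal M_p$ and $0<\lambda\le\bar\lambda$. If $0\le v\in H^s\cap L^3$ satisfies $\mathcal E(v)\le\lambda\int v^2(m-v)$, then
$$\lambda^{-1}\mathcal E(v)+\int v^3+\int|m|v^2\le C,$$
where $C$ is independent of $v$ and $\lambda$.

*Proof.* Young's inequality, combined with (4) in case (S), gives
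$$\int m^+v^2\le\frac1{2\bar\lambda}\mathcal E(v)+\frac12\int v^3+C.$$
Insert this into $\lambda^{-1}\mathcal E(v)+\int v^3+\int m^-v^2\le\int m^+v^2$. ∎

**Truncated solutions.** Let $m\in L^1$, $\lambda>\lambda_*$ and $m_n=m\wedge n$. There is $\phi\in H^s\cap L^\infty$ with $\mathcal E(\phi)<\lambda\int m_n\phi^2$ for all large $n$. Consider
$$I_n(v)=\frac12\mathcal E(v)+\lambda\int\Big(\frac{|v|^3}3-\frac{m_nv^2}2\Big)\in(-\infty,\infty],\qquad v\in H^s .$$
This functional is coercive. It is weakly lower semicontinuous by Fatou's lemma and the compactness of $H^s\subset L^2$. It is negative at small nonzero multiples of $\phi$, and it does not increase when $v$ is replaced by $|v|\wedge n$.

So $I_n$ has a nonzero minimizer with $0\le v_n\le n$. Variations in the directions $e_j$ show that $v_n$ is a positive solution for the weight $m_n$. By Lemma 5, $v_n\le v_{n+1}$, and $v_n\le u$ for every positive solution $u$ of (P). Testing with $1$ and with $v_n$ gives
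$$\int v_n^2+\int m^-v_n\le\int m^+v_n,\qquad\mathcal E(v_n)\le\lambda\int v_n^2(m-v_n).\tag{5}$$

Suppose that
$$\sup_n\int m^+v_n<\infty .\tag{6}$$
By (5) and monotone convergence, $v=\lim v_n$ satisfies $v^2,|m|v\in L^1$. Dominated convergence then shows that $v$ solves (P). It is the smallest positive solution.

**Proof of Theorem 1(a).** If $p\ge2$, then (5) gives $\|v_n\|_2\le\|m^+\|_2$, and (6) follows. Under (S), (6) follows from (5) and Lemma 6. ∎

Under (S), Lemma 6 also shows that the smallest solution lies in $H^s$.

## 4. Uniqueness

The main point is that (U) forces every $L^1$ solution to have finite energy.

**Lemma 7.** Assume (U) and $m\in\mathcal M_p$. Every positive solution satisfies $u\in H^s\cap L^3$ and $mu^2\in L^1$.

*Proof.* Let $f=\lambda u(m-u)$. Distinguishing the cases $u\le2m^+$ and $u>2m^+$ gives
$$u^2\le4(m^+)^2+2|f|/\lambda,\qquad u^3\le8(m^+)^3+2|f|u/\lambda.\tag{7}$$
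We first show that $f^+u\in L^1$.

*Case $p\ge3$.* Here $f^+u\le\lambda(m^+)^3$.

*Case $p>q$.* Put $V=1+\lambda(m-u)^+\in L^p$. Then $u\le G(Vu)$ and $Vu=u+f^+\in L^1$. Let $\delta=\frac12(\frac1q-\frac1p)$.

If $Vu\in L^a$ with $1\le a\le q$, then $u\in L^b$ with $\frac1b=\frac1a-\frac1q+\delta$. By Hölder's inequality, $Vu\in L^{a_1}$ with $\frac1{a_1}=\frac1a-\delta$. After finitely many steps, $Vu\in L^a$ with $a>q$. Hence $u$ is bounded.

*Case $p=q>2$.* We use the splitting of Brezis and Kato [BK]. By (7), $u\in L^2$. Suppose $u\in L^a$ with $a\ge2$, and let $a\le b<\infty$ with $\frac1a-\frac1b<\frac1q$. Then $Gu\in L^b$.

Put $Tw=\lambda G((m-K)^+w)$. For $2\le r<\infty$ we have $\frac1r+\frac1q<1$, so the Hölder and Hardy–Littlewood–Sobolev inequalities give
$$\|Tw\|_r\le C_r\|(m-K)^+\|_q\|w\|_r.$$
Choose $K$ so that $T$ has norm at most $\frac12$ on both $L^2$ and $L^b$. Iterating the inequality $u\le Tu+(1+\lambda K)Gu$ yields
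$$u\le(1+\lambda K)\sum_{i\ge0}T^iGu\in L^b.$$
Repeating this step gives $u\in L^b$ for every finite $b$. Hence $f^+u\le\lambda m^+u^2\in L^1$.

In all three cases, (1) with $\zeta=u\wedge n$ now gives
$$\mathcal E(u\wedge n)+\int f^-(u\wedge n)\le\int f^+u<\infty .$$
Thus $fu\in L^1$. When $p\ge3$, (7) gives $u\in L^3$; in the other cases this is already known. Lower semicontinuity gives $u\in H^s$. Finally, $mu^2=u^3+fu/\lambda\in L^1$. ∎

**Proof of Theorem 1(b).** Let $u,v$ be positive solutions, possibly equal. Test the equation for $u$ with $v\wedge n$, which converges weakly to $v$ in $H^s$. By Lemma 7 we can pass to the limit and obtain
$$\mathcal E(u,v)=\lambda\int uv(m-u).\tag{8}$$
Taking $v=u$ gives $\mathcal E(u\wedge n)\le\mathcal E(u)<\lambda\int m(u\wedge n)^2$ for large $n$. Hence $\lambda>\lambda_*$.

Since (U) implies (E), the smallest solution $u_\lambda$ exists for every $\lambda>\lambda_*$. Take $v=u_\lambda$ in (8), exchange the roles of $u$ and $v$, and subtract. This gives $\int uv(u-v)=0$. Since $0<v\le u$, we conclude that $u=v$.

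For the convergence statements, let $\lambda_n>\lambda_*$ with $\lambda_n\to\lambda\in[\lambda_*,\infty)$, and put $u_n=u_{\lambda_n}$. By (8) and Lemma 6, a subsequence converges in $L^2$ and a.e. to some $u\ge0$. Lemma 6 also gives $\int_S|m|u_n\le C(\int_S|m|)^{1/2}$ for measurable $S$. So $mu_n\to mu$ in $L^1$ by Vitali's theorem. Therefore
$$Lu=\lambda u(m-u),\qquad\int u(m-u)=0 .$$

* If $\lambda>\lambda_*$, passing to the limit in Lemma 4 gives $\lambda\int(m-u)\phi^2\le\mathcal E(\phi)$ for all $\phi\in H^s\cap L^\infty$. This excludes $u=0$, so $u=u_\lambda$.
* If $\lambda=\lambda_*>0$, there is no positive solution, so $u=0$. In this case $\bar m<0$.
* If $\lambda=\lambda_*=0$, then $u$ is a constant $c\ge0$ with $c(\bar m-c)=0$. Lemma 4 with $\phi=1$ gives $\int(m-u_n)\le0$, so $c\ge\bar m$. Hence $c=\max(\bar m,0)$.

In each case the limit is independent of the subsequence. ∎

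For bounded $m$ these convergences are uniform. Indeed, $u_\lambda\le\|m\|_\infty$ by the truncation argument, and $G$ maps $L^a$ to $L^\infty$ for $a>q$.

## 5. Potentials of sparse sets

Fix $0<k<N$. For $0<r\le\frac12$, call $E\subset\Omega$ *$(k,r)$-sparse* if
$$|E\cap B(x,t)|\le C_0\,t^N(r/t)^k\qquad\text{for all }x\text{ and all }t\ge r .$$
This implies $|E|\le Cr^k$. In what follows, $C_0$ and all other constants are independent of $r$.

**Lemma 8.** If $E$ is $(k,r)$-sparse and $1<b\le\infty$, then
$$\|G_\omega1_E\|_b\le\begin{cases}Cr^k,&k/b'<2s,\\ Cr^{2s+k/b},&k/b'>2s.\end{cases}$$

*Proof.* Let $t$ run over the numbers $2^{1-i}\operatorname{diam}\Omega$, $i\ge0$. By (3),
$$G_\omega1_E\le C\sum_tt^{2s}F_t,\qquad F_t(x)=t^{-N}|E\cap B(x,t)|.$$
We have $\|F_t\|_1\le Cr^k$ and $\|F_t\|_\infty\le C\min\{1,(r/t)^k\}$. Interpolation gives
$$\|G_\omega1_E\|_b\le Cr^{k/b}\sum_tt^{2s}\min\{1,(r/t)^{k/b'}\}.$$
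Summing the geometric series proves the lemma. ∎

In the other direction, if $Q\subset\Omega$ is a cube of side $r\le\frac12$, then (3) gives, on $Q$,
$$G_\omega1_Q\ge cr^{2s}\quad(q>1),\qquad G_\omega1_Q\ge cr^N\log(1/r)\quad(q=1).\tag{9}$$

**Arrays.** Let $0<r<\ell/2$. In each cell of the grid $\ell\mathbb Z^N$ that is contained in $\Omega$, take the concentric cube of side $r$. Let $E$ be the union of these cubes, and put
$$\rho=(\ell/r)^N1_E .$$
Then $\int\rho\le|\Omega|$. As $\ell\to0$, for any choice of $r$,
$$\int\rho\phi\to\int\phi\ \ \text{ for bounded continuous }\phi,\qquad G_\omega\rho\to1\ \text{ in }L^1 .\tag{10}$$

The first limit follows by rescaling each small cube to its cell and using dominated convergence. For the second, fix $\tau>0$. The functions $P_{\tau/2}\rho$ are bounded in $L^2$ and converge weakly to $1$, by the first limit with $\phi=e_j$. Since $P_{\tau/2}$ is compact, $P_\tau\rho\to1$ in $L^2$, and so $P_\tau G_\omega\rho\to1$ in $L^2$. Finally,
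$$\|G_\omega\rho-P_\tau G_\omega\rho\|_1\le\tau\|LG_\omega\rho\|_1\le2\omega\tau|\Omega|,$$
and $\tau$ is arbitrary.

The *$k$-array* is the array with $\ell=r^{1-k/N}$ and $r$ small. For it, $\rho=r^{-k}1_E$ and $E$ is $(k,r)$-sparse. Indeed, $|E\cap B(x,t)|$ is at most $Cr^N$ for $r\le t\le\ell$, and at most $Cr^k\min(t,1)^N$ for $t\ge\ell$.

## 6. Nonexistence: proof of Theorem 1(c)

Inoue and Kuto [IK] showed, for $s=1$, that a concentrated resource can support a disproportionately large total population. Here we spread many concentrations through $\Omega$ and obtain blow-up almost everywhere.

If (E) fails, then either $p<\min(2,q)$ or $p=q=1$.

**Claim.** For all $M,\varepsilon>0$ there are bounded functions $w,\beta\ge0$ with
$$Lw\le w(\beta-w),\qquad\|w/M-1\|_1\le\varepsilon,\qquad\|\beta\|_p\le\varepsilon .$$

Fix $\omega=2M$. For an array $\rho$ put
$$g=G_\omega\rho,\qquad w=Mg,\qquad\beta=M(g-2)^++\omega\rho/g .$$
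By (3), $g$ is bounded away from zero, so $\beta$ is bounded. Moreover,
$$Lw/w=\omega\rho/g-2M\le\beta-w.$$
It therefore suffices to find arrays with $g\to1$ and $\rho/g\to0$ in $L^p$.

*Case $p<\min(2,q)$.* Choose $k$ with $2sp<k<\min(4s,N)$, and take $k$-arrays with $r\to0$. By (9), $g\ge cr^{2s-k}$ on $E$. Hence
$$\|\rho/g\|_p^p\le Cr^{k-2sp}\to0 .$$
Since $k/2<2s$, Lemma 8 shows that $g$ is bounded in $L^2$. Together with (10) and $p<2$, this gives $g\to1$ in $L^p$.

*Case $p=q=1$.* Take $r=\exp(-\ell^{-N-1})$ and let $\ell\to0$. By (9), $g\ge c/\ell$ on $E$, so $\|\rho/g\|_1\le C\ell\to0$. By (10), $g\to1$ in $L^1$. This proves the claim.

Apply the claim with $M=j$ and $\varepsilon=2^{-j}$ to obtain $w_j$ and $\beta_j$. Then $w_j/j\to1$ a.e. Put
$$m=1+\sum_{j\ge1}j\beta_j\in L^p .$$
Fix $\lambda>0$. For $j\ge1/\lambda$ we have $\beta_j\le\lambda m$, so $W=w_j/\lambda$ satisfies $LW\le\lambda W(m-W)$. By Lemma 5, a positive solution would satisfy $u\ge w_j/\lambda$ for all large $j$. It would then be infinite a.e., which is impossible.

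The same comparison gives $v_n\ge w_j/\lambda$ for $n\ge j\|\beta_j\|_\infty$. Hence the truncated solutions tend to $+\infty$ a.e. ∎

## 7. Nonuniqueness: proof of Theorem 1(d)

We first choose a solution and then define the weight. Let $0\le\rho\in L^1$ be nonzero and such that $g=G\rho\in L^2$. By (3), $g\ge c>0$. Put
$$u=Kg,\qquad m=u+\lambda^{-1}(\rho/g-1),\tag{11}$$
with $K$ so large that $m\ge1$. Then $m\in L^1$, $\lambda_*=0$, and
$$Lu=K(\rho-g)=\lambda u(m-u).$$
So $u$ is a positive solution. Since $mu\in L^1$ and $v_n\le u$, condition (6) holds. Hence the smallest solution $v=\lim v_n$ exists.

It remains to choose $\rho$ so that $m\in L^p$ and $v\ne u$. If (U) fails and $q>1$, one of the following two cases occurs.

### Case 1: $1<q\le2$ and $p\le q$

We use a logarithmic correction of the fundamental solution, as in the classical singular solutions of $-\Delta u=u^{N/(N-2)}$. After a translation, $B_R=B(0,R)\subset\Omega$ for some $R\le\frac12$. Let
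$$\rho(x)=|x|^{-N}\big(\log\tfrac1{|x|}\big)^{-2}1_{B_R}(x).$$
Then $\rho\le C\sum_{j\ge1}j^{-2}2^{jN}1_{B_{2^{-j}}}$. By (3),
$$2^{jN}G1_{B_{2^{-j}}}(x)\le C(2^{-j}+|x|)^{2s-N}.$$
Since $N-2s\le N/2$, the right side has $L^2(\Omega)$ norm at most $C\sqrt j$. Thus $g\in L^2\subset L^q$.

For $t\le R$ we have $\int_{B_t}\rho=c_N/\log(1/t)$. Therefore, on $B_R$,
$$g(x)\ge\frac{c\,|x|^{2s-N}}{\log(1/|x|)},\qquad\frac{\rho(x)}{g(x)}\le\frac{C|x|^{-2s}}{\log(1/|x|)} .$$
The last function lies in $L^q(B_R)$ because $q>1$. Hence $m\in L^q\subset L^p$.

Condition (S) holds for the exponent $q$, so $v\in H^s\subset L^{2N/(N-2s)}$. The lower bound on $g$ shows that $u\notin L^{2N/(N-2s)}$. Thus $u\ne v$.

### Case 2: $q>2$ and $p<\min(3,q)$

The model is the pair of singular solutions associated with a Hardy potential. To reach the exponent $3$ in every dimension, we place the singularity on a Cantor set of suitable codimension $k$. Choose
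$$\max(4s,2sp)<k<\min(6s,N),\qquad \frac k2-s<\alpha<\frac k3 .$$
The interval for $\alpha$ is nonempty because $k<6s$. We have $\alpha>0$, $\alpha+2s<k$, and $\gamma:=\alpha+s-k/2>0$.

**Construction.** Let $\theta=2^{-N/(N-k)}<\frac12$. Let $E_0\subset\Omega$ be a closed cube of side $r_0\le\frac12$, and put $r_j=\theta^jr_0$. Obtain $E_{j+1}$ from $E_j$ by replacing each cube with its $2^N$ corner cubes of side $r_{j+1}$. Each step keeps the fraction $2^N\theta^N=\theta^k$ of each cube, so $|E_j|\asymp r_j^k$.

The sets $E_j$ are $(k,r_j)$-sparse, uniformly in $j$. Indeed, a ball of radius $t\in[r_{i+1},r_i]$ with $i<j$ meets boundedly many cubes of $E_i$. Each of these meets $E_j$ in measure $r_i^N(r_j/r_i)^k$. For $t\ge r_0$, use $|E_j|\le Cr_j^k$.

Set
$$\rho=\sum_{j\ge0}r_j^{-\alpha-2s}1_{E_j}.$$
This is integrable because $\alpha+2s<k$. Since $2k/3>2s$, Lemma 8 gives
$$\|g\|_3\le C\sum_jr_j^{k/3-\alpha}<\infty .$$
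By (9), $g\ge cr_j^{-\alpha}$ on $E_j$. So $\rho/g\le Cr_j^{-2s}$ on $E_j\setminus E_{j+1}$, and
$$\|\rho/g\|_p^p\le C\sum_jr_j^{k-2sp}<\infty .$$
Thus $u\in L^3$ and $m\in L^p$.

**An estimate for $\psi_n=v_n/u$.** Let $U_i=KG(\rho\wedge i)\in H^s\cap L^\infty$. These functions are uniformly bounded away from zero and increase to $u$, and $LU_i\to Lu$ in $L^1$.

Put $\psi=v_n/U_i$. Expanding $\mathcal E(v_n)-\mathcal E(U_i,v_n^2/U_i)$ gives the ground-state identity
$$\mathcal E(v_n)-\int\frac{LU_i}{U_i}v_n^2=\begin{cases}\displaystyle\int U_i^2|\nabla\psi|^2,&s=1,\\[2mm] \displaystyle\frac12\iint U_i(x)U_i(y)(\psi(x)-\psi(y))^2J(x,y),&s<1.\end{cases}$$
For fixed $j$ and large $i$, (9) gives $U_i\ge cr_j^{-\alpha}$ on $E_j$. By Poincaré's inequality on cubes if $s=1$, and by (2) if $s<1$, the right side is at least
$$c\,r_j^{-2\alpha-2s}\sum_Q\int_Q|\psi-\psi_Q|^2 .$$
Here $Q$ runs over the cubes of $E_j$, and $\psi_Q$ is the mean of $\psi$ over $Q$.

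As $i\to\infty$, the left side tends to $\mathcal E(v_n)-\lambda\int(m-u)v_n^2$. By (5), this is at most $\lambda\int v_n^2(u-v_n)\le\lambda\int u^3$. Consequently
$$\sum_Q\int_Q|\psi_n-(\psi_n)_Q|^2\le Cr_j^{2\alpha+2s},\tag{12}$$
with $C$ independent of $n$ and $j$.

**Conclusion.** Let $a_{j,n}$ be the mean of $\psi_n$ over $E_j$. Every cube of $E_j$ contains the same measure of $E_{j+1}$, so
$$a_{j+1,n}-a_{j,n}=\frac1{|E_{j+1}|}\sum_Q\int_{Q\cap E_{j+1}}\big(\psi_n-(\psi_n)_Q\big).$$
By the Cauchy–Schwarz inequality and (12), $|a_{j+1,n}-a_{j,n}|\le Cr_j^\gamma$.

For fixed $n$ we have $a_{j,n}\le Cnr_j^\alpha\to0$ as $j\to\infty$. Summing the differences from $j$ to infinity therefore gives $a_{j,n}\le Cr_j^\gamma$, uniformly in $n$. Letting $n\to\infty$,
$$\frac1{|E_j|}\int_{E_j}\frac vu\le Cr_j^\gamma .$$
The right side is less than $1$ for large $j$. Hence $v\ne u$, and Theorem 1 is proved. ∎

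## 8. The threshold as a function of $s$

In this section all weights are bounded. By density, the infimum defining $\lambda_*$ may then be taken over $H^s$ or over $C^\infty(\overline\Omega)$. Put
$$\Lambda_m(s)=\mu_1^{-s}\lambda_*(s,m).$$
This is nonincreasing in $m$. It is nondecreasing in $s$, because $(\mu_j/\mu_1)^s$ is nondecreasing for $j\ge1$. Limits of thresholds are taken in $[0,\infty]$.

**Lemma 9.** Let $m_n$ and $m$ be bounded weights, with $m_n\le C$ uniformly and $\bar m<0$. Suppose that $\int m_n\phi_n^2\to\int m\phi^2$ whenever $\phi_n\rightharpoonup\phi$ in $H^s$. Then $\lambda_*(s,m_n)\to\lambda_*(s,m)$.

*Proof.* Fixed test functions give $\limsup\lambda_*(s,m_n)\le\lambda_*(s,m)$.

Suppose that $\lambda_*(s,m_n)<\lambda<\lambda_*(s,m)$ along a subsequence. Choose $\phi_n$ with $\|\phi_n\|_2=1$ and $\mathcal E(\phi_n)<\lambda\int m_n\phi_n^2\le C\lambda$. A weak limit $\phi$ satisfies $\|\phi\|_2=1$ and $\mathcal E(\phi)\le\lambda\int m\phi^2$. Since $\lambda<\lambda_*(s,m)$, both sides vanish. So $\phi$ is a nonzero constant and $\bar m=0$, a contradiction. ∎

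The next lemma is a form of the "crushed ice" effect [RT, CM]. It constructs hostile spots that are felt only by diffusions of order greater than a prescribed $\sigma$.

**Lemma 10.** Let $N\ge2$, $0<\sigma<1$ and $\kappa\ge0$. Let $m$ be bounded with $\bar m<0$, and let $\rho_r$ be the $k$-array with $k=2\sigma$. Then
$$\lim_{r\to0}\lambda_*(s,m-\kappa\rho_r)=\begin{cases}\lambda_*(s,m),&0<s<\sigma,\\ \lambda_*(s,m-\kappa),&\sigma<s\le1.\end{cases}$$

*Proof.* *Case $s<\sigma$.* The lower bound follows from monotonicity in the weight. For the upper bound, take $\phi\in C^\infty(\overline\Omega)$ with $\int m\phi^2>0$. Choose cutoffs $0\le\eta_r\le1$ that equal $1$ on the cubes of the array, vanish outside the doubled cubes, and satisfy $|\nabla\eta_r|\le C/r$. Then
$$\|\phi\eta_r\|_2^2\le Cr^{2\sigma},\qquad\|\nabla(\phi\eta_r)\|_2^2\le Cr^{2\sigma-2}.$$
Hölder's inequality in the spectral sum gives $\mathcal E_s(\phi\eta_r)\le Cr^{2\sigma-2s}\to0$. So the test functions $\phi(1-\eta_r)$ converge to $\phi$ in $H^s$ and vanish on the support of $\rho_r$. This gives the upper bound.

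*Case $s>\sigma$.* Fix $t\in(\sigma,s)$, and let $g_r=G\rho_r$, where $G$ is now the resolvent for the order $t$. Since $k<2t$, Lemma 8 with $b=\infty$ gives $g_r\le C$. Lemma 4 for the order $t$, applied to $g_r$ with $V=\rho_r/g_r-1$, then gives
$$\int\rho_r\phi^2\le C\big(\mathcal E_t(\phi)+\|\phi\|_2^2\big)\tag{13}$$
uniformly in $r$. By density this holds for all $\phi\in H^t$.

By (10), $\int\rho_r\phi^2\to\int\phi^2$ when $\phi$ is a finite linear combination of eigenfunctions. These are dense in $H^t$, so (13) implies that $\int\rho_r\phi_r^2\to\int\phi^2$ whenever $\phi_r\to\phi$ in $H^t$. Since $H^s\subset H^t$ is compact, Lemma 9 applies with limit weight $m-\kappa$. ∎

**Proof of Theorem 2.**

*Step 1: weights with nearly constant $\Lambda$.* We use a variant of a lower bound from [PV]. Let $\bar m<0$, and write $\phi=a+\psi$ with $a$ constant and $\int\psi=0$. Maximizing over $a$ gives
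$$\int m\phi^2=a^2\int m+2a\int(m-\bar m)\psi+\int m\psi^2\le\frac{\|\psi\|_2^2}{B(m)},$$
where
$$\frac1{B(m)}=\|m^+\|_\infty+\frac{\|m-\bar m\|_2^2}{|\int m|}.$$
Since $\|\psi\|_2^2\le\mu_1^{-s}\mathcal E_s(\phi)$, we have $\Lambda_m(s)\ge B(m)$ for all $s$.

For $c,\delta>0$ put
$$m^c=\delta e_1-\delta^2c/|\Omega| .$$
Then $1/B(m^c)=1/c+O(\delta)$. The test function $\phi=1+\delta ce_1$ satisfies
$$\mu_1^{-s}\mathcal E_s(\phi)=\delta^2c^2,\qquad \int m^c\phi^2=\delta^2c+O(\delta^3).$$
We can therefore fix $\delta$ so small that
$$c-\frac\varepsilon2<B(m^c)\le\Lambda_{m^c}(s)<c+\frac\varepsilon2\qquad\text{for }c\in[F(0),F(1)],\ s\in(0,1].\tag{14}$$

*Step 2: adding hostile spots.* Choose $n$ so that the points $s_i=i/n$ satisfy $F(s_i)-F(s_{i-1})\le\varepsilon/2$ for $1\le i\le n$. Put
$$\sigma_i=\frac{s_{i-1}+s_i}2,\qquad\kappa_i=\frac{\delta^2\,(F(s_i)-F(s_{i-1}))}{|\Omega|},\qquad\widetilde m=m^{F(0)}-\sum_{i=1}^n\kappa_i\rho^{(i)},$$
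where $\rho^{(i)}$ is the $2\sigma_i$-array with cubes of side $r_i$.

Apply Lemma 10 successively to $r_n,\dots,r_1$. At each stage the remaining weight is bounded and has negative mean. Since $\sigma_i<s_j$ exactly when $i\le j$,
$$\lim_{r_1\to0}\cdots\lim_{r_n\to0}\Lambda_{\widetilde m}(s_j)=\Lambda_{m^{F(s_j)}}(s_j)\qquad(1\le j\le n).$$
By (14), we can choose $r_1$, then $r_2$, and so on, such that
$$|\Lambda_{\widetilde m}(s_j)-F(s_j)|<\varepsilon/2\qquad(1\le j\le n).\tag{15}$$

*Step 3: smoothing.* Let $\chi_\tau$ be a Gaussian approximate identity, and put
$$S_\tau f=\frac{\chi_\tau*(f1_\Omega)}{\chi_\tau*1_\Omega}\in C^\infty(\overline\Omega).$$
The operator $S_\tau$ preserves order and constants. For bounded $f$, we have $S_\tau f\to f$ boundedly and a.e. as $\tau\to0$.

Let $m=S_\tau\widetilde m$. For small $\tau$ it has negative mean, and by Lemma 9 it satisfies (15). In particular its threshold is finite, so $\max m>0$.

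Also $m\le S_\tau m^{F(0)}$, and $\liminf_{\tau\to0}B(S_\tau m^{F(0)})\ge B(m^{F(0)})$. By (14), for small $\tau$ we therefore have $\Lambda_m>F(0)-\varepsilon/2$ on all of $(0,1]$.

Monotonicity in $s$ now gives, for $s\in(s_{j-1},s_j]$,
$$F(s_{j-1})-\varepsilon/2\le\Lambda_m(s)\le F(s_j)+\varepsilon/2 .$$
Hence $|\Lambda_m(s)-F(s)|\le\varepsilon$ on $(0,1]$. ∎

**Proof of Corollary 3.** Let $a=-\log(d\mu_1)>0$. If $\varphi$ is $a$-Lipschitz on $[0,1]$, then $F(s)=e^{as+\varphi(s)}$ is nondecreasing. By Theorem 2, $e^{\varphi}$ is a uniform limit on $(0,1]$ of functions $d^s\lambda_*(s,m)$ with smooth weights. These functions are continuous on $(0,1]$ by [PV, Appendix A].

For the first assertion take $\varphi(s)=a|s-s_0|$ with $s_0\in I$. For the second take a sawtooth function with slopes $\pm a$ and as many teeth as desired. ∎
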